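# Total reflection of phonons by optical discrete breathers at weak coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the scattering of linear waves by one-site discrete breathers in Klein–Gordon chains with weak coupling $C$. All closed channels and the full breather profile are kept, and the error bounds are uniform down to breather actions of order $C$. We prove that total reflection at finite amplitude occurs at the extrema of one explicit function of the action of an isolated oscillator. For the Morse, sine-Gordon and hard quartic potentials this function has no extrema. Nevertheless, every analytic potential with a nonzero leading frequency shift has a window of small-amplitude breathers, each of which totally reflects exactly one wave number. The window is much wider than the phonon band. Its width is generically of order $C^{1/2}$, and of order $C^{1/3}$ for the Morse potential. We obtain its edge, the reflected wave number and the line shape in closed form.

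## I. Introduction

A static defect in a chain with nearest neighbor bonds always transmits part of an incident wave. An oscillating defect need not. It shifts the wave into closed frequency channels, and the different paths across it may cancel. Discrete breathers (DBs), the time-periodic localized solutions of nonlinear lattices [1], are natural defects of this kind.

Total reflection by DBs was observed numerically by Cretegny, Aubry and Flach [2], who also characterized it through asymptotic phases. For the discrete nonlinear Schrödinger (DNLS) chain, Lee, Ting and Kim [3] found perturbatively a transmission zero near $q=\pi/2$; see also [4]. Flach, Miroshnichenko and Fistul [5] computed the transmission for several classes of DBs. For optical DBs they traced the zero to a resonance with a local mode and estimated its position from selected diagrams.

The closest result to ours is that of Flach, Miroshnichenko, Fleurov and Fistul [6], reviewed in [7]. They replaced the DB by a single oscillating site and derived a determinant condition for Klein–Gordon chains. They concluded that as $C\to0$ total reflection survives only at a discrete set of breather frequencies, which broaden into stripes as $C$ grows. For $V=x^2/2+x^3/3+x^4/4$ a numerical scan gave one such frequency, $\Omega_b\approx1.38$. That argument does not tell which potentials have such frequencies, and it does not control the neglected breather tails. Exact transmission zeros have been proved for static waveguides [8], but we know of no proof for a Klein–Gordon DB.

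We obtain the following results for the true DB.

1. A formula for the transmission coefficient with controlled errors. For asymmetric potentials the single-site approximation is wrong already at leading order.
2. A closed description of the discrete set of [6], and a proof that its simple points generate stripes of exact zeros.
3. A window of total reflection next to the phonon band, which is present for every potential with a nonzero leading frequency shift. An expansion in $C$ at fixed frequency cannot detect it.
4. A proof that the discrete set is empty for three standard potentials.

Section II develops the formalism. Sections III and IV treat DBs of finite and of small amplitude, Section V treats particular potentials, and Section VI contains a discussion. Two calculations are placed in appendices.

## II. General formalism

We consider the chain
$$\ddot x_n=-V'(x_n)+C(x_{n+1}+x_{n-1}-2x_n),\qquad V'(x)=x+\alpha x^2+\beta x^3+\dots,\tag{1}$$
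with $V$ real analytic and $C>0$. Its phonon spectrum is
$$\omega_q^2=1+2C(1-z),\qquad z=\cos q .$$

An isolated oscillator with action $I$ and frequency $\Omega(I)$ moves around $x=0$ along
$$X(\theta,I)=\sum_kX_k(I)e^{ik\theta},\qquad \theta=\Omega t .$$
We put its maximum at $\theta=0$, so that $X_k=X_{-k}$ is real. The action carried by the harmonic $k\ge1$ is $I_k=2\Omega k^2X_k^2$, and $\sum_{k\ge1}I_k=I$. At small action
$$\Omega=1+\lambda I+O(I^2),\qquad \lambda=\tfrac34\beta-\tfrac56\alpha^2 .$$

Throughout, $I$ lies in a compact interval $\mathcal I$ such that $2/\Omega(I)$ is not an integer for any positive $I\in\mathcal I$. This is the condition for one-channel scattering at $C=0$. The interval may have the endpoint $I=0$, provided $\lambda\ne0$. We set
$$A=(2I)^{1/2},\qquad \eta=C/A^2 .$$
The small parameter is $\eta$. Constants depend only on $V$ and $\mathcal I$.

Appendix A shows that for small $\eta$ there is a DB
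$$\hat x_n=AY_n\cos\theta+A^2y_n(\theta),\qquad \theta=\Omega_bt,\qquad \Omega_b=1+A^2\sigma,\tag{2}$$
where $y_n$ has no first harmonic. It is even in $n$ and in $\theta$, its central site has action $I$, and it reduces to the isolated orbit at $\eta=0$. The quantities $\sigma$ and $(Y_n,y_n)$ are analytic in $(A,\eta)$, *including at $A=0$*, in the norm $\sup_n8^{|n|}(|Y_n|+\|y_n\|_{H^2})$. In particular $\Omega_b=\Omega(I)+O(C)$.

At fixed $A\neq0$,
$$\hat x_{\pm1}=C\sum_k\frac{X_ke^{ik\theta}}{1-k^2\Omega^2}+O(C^2),\qquad \hat x_n=O(C^2)\quad(|n|\ge2).\tag{3}$$
At $A=0$,
$$Y_0=1,\qquad y_n=\alpha Y_n^2\left(\tfrac16\cos2\theta-\tfrac12\right),\qquad \sigma=\tfrac12\lambda+\eta+O(\eta^2).\tag{4}$$

### A. The linearized problem

A small perturbation of the DB of the form $\epsilon_n=\sum_ku_{n,k}e^{i(\omega_q+k\Omega_b)t}$ obeys
$$H_nu_n=C(u_{n+1}+u_{n-1}),\qquad H_n=M+W_n .\tag{5}$$
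Here $M$ is diagonal in the channel index,
$$M_k=1+2C-(\omega_q+k\Omega_b)^2,\qquad M_0=2Cz,$$
and $W_n$ is multiplication by $V''(\hat x_n(\theta))-1$. The operators $H_n$ are real and symmetric. We regard them as maps from $h^2$, the Fourier coefficients of periodic $H^2$ functions, to $\ell^2$.

The open channel is $k=0$, with unit vector $e_0$. For $0<q<\pi$ we look for a bounded solution whose closed channels decay, with $u_{n,0}\sim e^{-iqn}+Re^{iqn}$ on the left and $u_{n,0}\sim Te^{-iqn}$ on the right. The transmission coefficient is $t_q=|T|^2$. By *total reflection* we mean $t_q=0$ at some $0<q<\pi$.

### B. Response of an isolated oscillator

Let $H(\omega)=-(\omega+k\Omega)^2+V''(X)$. Both Floquet multipliers of a periodic orbit with one degree of freedom equal $1$. Hence $H(\omega)$ has no kernel for $\omega\notin\Omega\mathbb Z$, and it is invertible because it is Fredholm of index zero. The vector $G=H(\omega)^{-1}e_0$ describes the response to the force $e^{i\omega t}$.

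Under a force $f(t)$ the action-angle equations are $\dot I=f\,\partial_\theta X$ and $\dot\theta=\Omega-f\,\partial_IX$. Write $\nu_k=\omega+k\Omega$, and let primes on $X_k$ and $\Omega$ denote $d/dI$. To first order in $f=e^{i\omega t}$,
$$\delta I=\sum_k\frac{kX_k}{\nu_k}e^{i\nu_kt},\qquad \delta\theta=\sum_k\frac1{i\nu_k}\Big(\frac{k\Omega'X_k}{\nu_k}-X_k'\Big)e^{i\nu_kt}.$$
Inserting these into $\epsilon=\partial_IX\,\delta I+\partial_\theta X\,\delta\theta$ gives
$$G_j=\sum_k\Big[\frac{kX_kX'_{j-k}}{\nu_k}+(j-k)X_{j-k}\Big(\frac{k\Omega'X_k}{\nu_k^2}-\frac{X_k'}{\nu_k}\Big)\Big].\tag{6}$$
For $j=0$ the summand is $k\,\partial_I(X_k^2/\nu_k)$. Pairing $k$ with $-k$, we get
$$G_0=\frac{\partial}{\partial I}\sum_{k\ge1}\frac{I_k}{k^2\Omega^2-\omega^2}.$$
This is the classical dispersion formula of Kramers and Van Vleck [9]. We need it at $\omega=1$, and define
$$F(I)=\sum_{k\ge1}\frac{I_k}{k^2\Omega^2-1},\qquad \chi(I)=\frac{dF}{dI},\qquad \chi_1(I)=\frac{\partial G_0}{\partial\omega^2}\Big|_{\omega=1}.\tag{7}$$

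If $\lambda\neq0$, then $F$ is analytic at $I=0$, because $I_1$ and $\Omega^2-1$ both have simple zeros there. Write $\Omega^2=1+2\lambda I+\mu I^2+\dots$. Since $I_2=\frac29\alpha^2I^2+O(I^3)$ and $I_1=I-I_2+O(I^3)$,
$$\chi(0)=-\frac{\mu+\frac49\alpha^2\lambda}{4\lambda^2}.\tag{8}$$

### C. Rescaling of the channels

As $A\to0$ the channel $k=-2$ becomes resonant together with $k=0$. To remove this singularity, let $D$ be diagonal, with entry $1$ in these two channels and $A$ in all others. Put $u_n=Dv_n$ and $\hat H_n=A^{-2}DH_nD$, and define $\hat M$ and $\hat W_n$ in the same way. Equation (5) becomes
$$\hat H_nv_n=\eta D^2(v_{n+1}+v_{n-1}).\tag{9}$$

By (2) and (4), the Fourier coefficients of $W_n$ are
$$W_{n,\pm1}=\alpha AY_n+O(A^2),$$
$$W_{n,0}=(\tfrac32\beta-\alpha^2)A^2Y_n^2+O(A^3),\qquad W_{n,\pm2}=(\tfrac34\beta+\tfrac16\alpha^2)A^2Y_n^2+O(A^3),$$
and the rest of $W_n$ is $O(A^2)$. Also $M_0$ and $M_{-2}$ are divisible by $A^2$. Thus $\hat H_n$ is analytic in $(A,\eta,z)$, including at $A=0$.

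For $n\ne0$ the DB vanishes at $\eta=0$. Therefore $\eta^{-1}\hat W_n$ is analytic too, and it is $O(8^{-|n|})$. By (3), at $\eta=0$ it vanishes for $|n|\ge2$, and
$$(\eta^{-1}\hat W_1)_{00}\big|_{\eta=0}=b,\qquad b\equiv V'''(0)X_0(I).\tag{10}$$

At $A=0$ only the two resonant channels hop between sites. They couple to $k=1,-1,-3$, where $\hat M_k=-3,1,-3$ respectively. Moreover
$$\hat M_{-2}=4\eta-4\sigma-2\eta z=-2\lambda-2\eta z+O(\eta^2).$$
Eliminating the nonresonant channels replaces $\hat H_n$ by the matrix
$$S_n=\begin{pmatrix}2\eta z+2\lambda Y_n^2&\lambda Y_n^2\\ \lambda Y_n^2&\hat M_{-2}+2\lambda Y_n^2\end{pmatrix}.\tag{11}$$
At $\eta=0$ we have $\det S_0=-\lambda^2\ne0$ and $\hat M_{-2}\neq0$.

Now consider $\eta=0$ and $A\ne0$. The operator $\hat H_0$ is invertible by Section II B, and $\hat M_k\ne0$ for $k\ne0$ because $2/\Omega$ is not an integer. By compactness, $\hat H_0$ and the closed-channel part of $\hat M$ have uniformly bounded inverses for all $I\in\mathcal I$, $z\in[-1,1]$ and small $\eta$.

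### D. Even and odd solutions

We construct an even solution $v^+$ and an odd solution $v^-$ of (9), normalized by $v_{1,0}^\pm=1$. Write $f_n=v_{n,0}$, and divide the open-channel equations at $n\geq1$ by $\eta$. The system on the half line is then
$$\begin{aligned}
&\hat H_0v_0=\eta(1\pm1)D^2v_1,\qquad f_1=1,\\
&\big(\hat H_nv_n-\eta D^2(v_{n+1}+v_{n-1})\big)_k=0\qquad(n\ge1,\ k\ne0),\\
&f_{n+1}+f_{n-1}-2zf_n=g_n\equiv\eta^{-1}(\hat W_nv_n)_0\qquad(n\ge1).
\end{aligned}\tag{12}$$
We solve it in the norm $\sup_{n\ge0}2^{-n}\|v_n\|_{h^2}$.

At $\eta=0$ the system, with arbitrary right-hand sides, is triangular. One first finds $v_0$ and the closed channels, using the inverses from Section II C. Then $f_n$ follows from a recursion whose Green function grows at most linearly for $z\in[-1,1]$. So the system has a uniformly bounded inverse at $\eta=0$.

A Neumann series now gives a unique solution of (12) for small $\eta$. It is real, and analytic in $(A,\eta,z)$. At $\eta=0$ it has $v_0=0$ and no closed components. Hence
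$$f_0=O(\eta),\qquad g_n=b\,\delta_{n1}+O(\eta\,4^{-n}).\tag{13}$$

The closed components at $n\ge1$ solve an equation with the operator $\hat M+O(\eta)$ and a source of size $O(4^{-n})$. This operator is invertible both on sequences that are $O(2^n)$ and on sequences that are $O(4^{-n})$. The closed components therefore decay.

Summing the recursion for $f_n$ gives, as $n\to\infty$,
$$f_n\sin q=\operatorname{Im}(e^{iqn}J)+o(1),\qquad J=1-f_0e^{-iq}+\sum_{m\ge1}g_me^{-iqm}.\tag{14}$$
Let $J_\pm$ be the values of $J$ for the two parities. By (13) and $|\sin mq|\le m\sin q$,
$$J_\pm=1+be^{-iq}+O(\eta),\qquad \operatorname{Im}J_\pm=-(b+O(\eta))\sin q .$$
The first estimate shows that $J_\pm\ne0$ when $|b|\le\frac12$. The second shows it when $|b|>\frac12$ and $0<q<\pi$.

By uniqueness in (12), every bounded solution of (5) is a combination of $u^\pm=Dv^\pm$. The combination with no wave incident from the right is $u^+/J_+-u^-/J_-$. From (14),
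$$|T|=\frac12\left|\frac{\bar J_+}{J_+}-\frac{\bar J_-}{J_-}\right|=\frac{|\operatorname{Im}(J_+\bar J_-)|}{|J_+J_-|}.$$

Since $H_n$ is symmetric, the Wronskian $\langle u_n^+,u_{n+1}^-\rangle-\langle u^+_{n+1},u_n^-\rangle$ does not depend on $n\ge0$. This is the conservation law of [2]. At infinity it equals $\operatorname{Im}(J_+\bar J_-)/\sin q$. At $n=0$ it equals $\langle u_0^+,u_1^-\rangle$, and $u_0^+=2CH_0^{-1}u_1^+$. We arrive at the exact formula
$$t_q=\frac{4C^2N^2\sin^2q}{|J_+J_-|^2},\qquad N=\langle H_0^{-1}u_1^+,u_1^-\rangle .\tag{15}$$
Thus *total reflection is equivalent to the single real equation $N=0$*. The function
$$A^2N=\langle\hat H_0^{-1}D^2v_1^+,D^2v_1^-\rangle\tag{16}$$
is analytic in $(A,\eta,z)$, including at $A=0$. At $\eta=0$ it equals $A^2\chi$.

## III. Scattering by breathers of finite amplitude

We compute the first-order term of (16) at fixed $A\ne0$.

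The central site obeys $\ddot{\hat x}_0+V'(\hat x_0)+2C\hat x_0=2C\hat x_1=O(C^2)$. By the nondegeneracy shown in Appendix A, its motion and frequency agree up to $O(C^2)$ with those of an isolated oscillator of action $I$ in the potential $V+Cx^2$. Let $G_0^C(\omega)$ be the response of that oscillator. Then
$$\langle H_0^{-1}e_0,e_0\rangle=G_0^C(\omega_q)+O(C^2).$$

In the closed-channel equations at $n=1$ the hopping terms are $O(C^2)$. With (3), this gives $u_1^\pm=e_0+Cw+O(C^2)$ for both parities, where $w_0=0$ and
$$w_k=\frac{V'''(0)X_k}{k\Omega(2+k\Omega)(1-k^2\Omega^2)}\qquad(k\neq0).$$
Using $\omega_q^2-1=2C(1-z)$, we find that the coefficient of $C$ in $N$ is $\Gamma-2\chi_1z$, with
$$\Gamma(I)=\partial_CG_0^C(1)\big|_{C=0}+2\chi_1+2\sum_{k\ne0}G_kw_k .$$
Here $G_k$ is given by (6) at $\omega=1$, so $\Gamma$ involves isolated oscillators only. The remainder in (16) is $O(\eta^2)$ uniformly in $A$. This proves the following.

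**Theorem 1.** *There is $\eta_0>0$ such that, for all positive $I\in\mathcal I$, $0<\eta\le\eta_0$ and $0<q<\pi$, the scattering problem has a unique solution. Its transmission coefficient is given by (15), with*
$$J_\pm=1+be^{-iq}+O(C/I),\qquad N=\chi+C(\Gamma-2\chi_1\cos q)+O(C^2/I^3).\tag{17}$$
*The remainder in $N$ obeys the same bound after differentiation in $\cos q$.*

In particular, at fixed $I$ and $q$,
$$\lim_{C\to0}\frac{t_q}{C^2}=\frac{4\chi^2\sin^2q}{|1+be^{iq}|^4}.\tag{18}$$
The single-site approximation gives (18) with $b=0$. It overlooks that the mean displacement of the central site shifts the stiffness of its two neighbors by $bC$, which is comparable to the band width. At $q=\pi/2$ it therefore overestimates the transmission by the factor $(1+b^2)^2$, however small $C$ is.

**Theorem 2.** *Let $0\notin\mathcal I$ and let $C$ be sufficiently small.*

*(a) If $\chi\ne0$ on $\mathcal I$, no DB with action in $\mathcal I$ reflects totally.*

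*(b) If $F$ has a strict local extremum at an interior point $I_*$, then every $q\in(0,\pi)$ is totally reflected by a DB whose action tends to $I_*$ as $C\to0$.*

*(c) If $\chi(I_*)=0$ and $\chi'(I_*)\ne0$, that action is locally unique and equals*
$$I(q)=I_*-C\,\frac{\Gamma-2\chi_1\cos q}{\chi'}\bigg|_{I_*}+O(C^2).\tag{19}$$
*If also $\chi_1(I_*)\ne0$, each DB in the stripe (19) reflects exactly one wave number.*

*Proof.* By (17), $N\to\chi$ uniformly in $I$ and $q$, which gives (a). At a strict extremum the analytic function $\chi$ changes sign, so (b) follows from the intermediate value theorem. Part (c) follows from the implicit function theorem and from $\partial_zN=-2C\chi_1+O(C^2)$. ∎

The equation $\chi=0$ says that $G$ has no open component. Equivalently, the closed-channel block of $H(1)$ has a kernel, which is the condition of [6]. The discrete set of [6] is therefore the set of critical points of $F$.

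## IV. Scattering by breathers of small amplitude

Now let $\lambda\ne0$ and $\mathcal I=[0,I_0]$ with $I_0$ small. The first-order term of (16) at $A=0$ follows from (11).

At $A=0$ the operator $D^2$ projects onto the two resonant channels. We have $Y_1=O(\eta)$, $v_0=O(\eta)$ and $v_{2,-2}=O(\eta)$. The second row of (11) at $n=1$ then gives $v_{1,-2}=O(\eta^2)$, so $D^2v_1^\pm=e_0+O(\eta^2)$. At the central site
$$S_0=\begin{pmatrix}2\lambda+2\eta z&\lambda\\ \lambda&-2\eta z\end{pmatrix}+O(\eta^2),\qquad (S_0^{-1})_{00}=\frac{2\eta z}{\lambda^2}+O(\eta^2).$$

Replacing $A$ by $-A$ shifts the DB by half a period. This multiplies $u_{n,k}$ by $(-1)^k$ and leaves $N$ unchanged. So (16) is even in $A$, and analyticity yields
$$A^2N=A^2\chi+\eta\Big[\frac{2z}{\lambda^2}+O(A^2+\eta)\Big].\tag{20}$$
The $z$ derivative of the error term obeys the same bound. Since $b=O(I)$, we also have $J_\pm=1+O(I+C/I)$.

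**Theorem 3.** *Let $\lambda\ne0$. There is a constant $B$ such that the following holds whenever $\delta\equiv B(I+C/I)\le\frac12$. With*
$$\Lambda=\frac{2\lambda^2I^2\chi(I)}{C},$$
*the transmission coefficient is*
$$t_q=\Big(\frac C{\lambda I}\Big)^4\sin^2q\;(\cos q+\Lambda+\rho)^2\,\big(1+O(\delta)\big),\tag{21}$$
*where $\rho$ is real and $|\rho|+|\partial_z\rho|\le\delta$. The DB totally reflects at most one wave number. It reflects exactly one if $|\Lambda|<1-\delta$, and none if $|\Lambda|>1+\delta$. The reflected wave number satisfies*
$$|\cos q_F+\Lambda|\le\delta .\tag{22}$$

*Proof.* Equation (20) reads $N=C(z+\Lambda+\rho)/(2\lambda^2I^2)$. Inserting it into (15) gives (21). The function $z+\Lambda+\rho$ is strictly increasing on $[-1,1]$, and its values at the two ends are within $\delta$ of $\Lambda\pm1$. The remaining statements follow. ∎

Because $\chi$ is bounded near $I=0$, the theorem has a consequence for all potentials.

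**Corollary.** *For every analytic $V$ with $\lambda\ne0$ there is $B_1$ such that, for all small $C$, each DB with $B_1C\le I\le C^{1/2}/B_1$ totally reflects exactly one wave number.*

The upper edge of this window can be located sharply. If $\chi(I)=c_mI^m(1+O(I))$ with $c_m\ne0$, then $\delta\to0$ where $|\Lambda|=1$. The edge lies at
$$I_{\max}=\Big(\frac C{2\lambda^2|c_m|}\Big)^{1/(m+2)}(1+o(1)).\tag{23}$$
In the generic case $\chi(0)\ne0$, this is
$$|\Omega_b-1|_{\max}=\Big(\frac C{2|\chi(0)|}\Big)^{1/2}(1+o(1)),\tag{24}$$
with $\chi(0)$ given by (8). As the amplitude grows, the zero moves from near $q=\pi/2$ to $q=\pi$ if $c_m>0$, and to $q=0$ if $c_m<0$.

For $\Lambda\to0$, the leading term of (21) is $\frac14(C/\lambda I)^4\sin^22q$. This agrees with the DNLS formula of [6], whose coupling is $C/2$ in our units.

## V. Particular on-site potentials

### A. Potentials without total reflection at finite amplitude

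**Theorem 4.** *For the hard quartic, sine-Gordon and Morse potentials, $\chi(I)>0$ at every $I>0$ with $2/\Omega(I)\notin\mathbb N$.*

The proof is in Appendix B. By Theorem 2(a), these chains have no stripes. On any interval $\mathcal I$, and for $C/I$ small, their only totally reflecting DBs are those in the window of Section IV. The expansions in Appendix B and Eq. (23) give:

| $V(x)$ | $\lambda$ | $\chi$ at small $I$ | edge $\lvert\Omega_b-1\rvert$ as $C\to0$ |
|---|---|---|---|
| $x^2/2+x^4/4$ | $3/4$ | $11/24$ | $(12C/11)^{1/2}$ |
| $1-\cos x$ | $-1/8$ | $1/8$ | $2C^{1/2}$ |
| $(1-e^{-x})^2/2$ | $-1$ | $7I/12$ | $(6C/7)^{1/3}$ |

For the Morse potential the two terms in (8) cancel, which widens the window.

### B. Potentials with total reflection at finite amplitude

Add $\gamma x^6$ to the Morse potential, with $\gamma>0$ small. This leaves $\alpha$ and $\lambda$ unchanged. It adds $\frac52\gamma I^3$ to the energy at order $I^3$, and hence $15\gamma$ to $\mu$. By (8),
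$$\chi=-\tfrac{15}4\gamma+\big(\tfrac7{12}+O(\gamma)\big)I+O(I^2).$$
There is a simple zero at $I_*=\frac{45}7\gamma+O(\gamma^2)$, and Theorem 2(c) applies. An arbitrarily weak hardening of the Morse potential thus creates a stripe.

Next take $V=x^2/2+\alpha x^3/3+x^4/4$ with $9/10<\alpha^2<4$. This single-well family includes the example $\alpha=1$ of [5,6]. Since $\lambda<0$, the frequency first drops below $1$. It returns to $1$ for the last time at some $I_c>0$.

For $I>I_c$ all terms of $F$ are positive, so $F\ge I_1/(\Omega^2-1)$. Here $I_1>0$, because $X$ is monotone on $[0,\pi]$. Hence $F\to+\infty$ as $I\downarrow I_c$. As $I\to\infty$ the orbit scales to that of the pure quartic oscillator, and $I_1/\Omega^2$ grows like $I^{1/3}$.

So $F$ has a minimum with $\Omega>1$. Theorem 2(b) applies there unless $\Omega=2$ exactly. We have not excluded that coincidence analytically. For $\alpha=1$, the numerical value reported in [6] is $1.38$.

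## VI. Discussion

The function $F$ separates two mechanisms of total reflection. The first operates at finite amplitude, at the extrema of $F$. It depends on the global shape of the potential and is absent in three standard models.

The second requires only $\lambda\neq0$. In the rotating wave approximation, the response of an oscillator vanishes exactly at the frequency of small oscillations, which ties the zero to the band center. The neglected terms displace the zero in $\omega^2$ by $4\lambda^2I^2\chi$. The parameter $\Lambda$ is the ratio of this displacement to the half width $2C$ of the band.

Two consequences follow. The DNLS approximation generically misplaces the zero by an amount of order one already at $I\sim C^{1/2}$, although the amplitude is still small there. Also, at a fixed breather frequency close to $1$, total reflection sets in only above the threshold coupling $C\simeq2(\Omega_b-1)^2|\chi|$.

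Our results require $C/I$ to be small, and we have not computed the constants $\eta_0$ and $B$. They do not cover broad breathers with $I\lesssim C$, neighborhoods of the resonances $\Omega=2/k$ at finite amplitude, or the acoustic breathers and rotobreathers of [5].

## Appendix A: Construction of the breather

We combine the continuation argument of MacKay and Aubry [1] with a small-amplitude scaling of the kind used in [10]. The unknowns are $\sigma$ and $(Y_n,y_n)$, with $y_n$ even in $\theta$.

Insert (2) into (1). Divide the $\cos\theta$ component of each equation by $A^3$ and the rest by $A^2$. Add the condition $\Omega_b\langle(\partial_\theta\hat x_0)^2\rangle=A^2/2$, divided by $A^2$, where the brackets denote the average over $\theta$.

The function $\cos^2\theta$ has no first harmonic, so the resulting map is analytic at $A=0$. It acts from weighted $H^2$ sequences to weighted $L^2$ sequences, each with one additional scalar. We check that its derivative at $\eta=0$ is invertible.

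*The case $A=0$.* The equations for $y_n$ give the expression in (4). The remaining equations are
$$-2\sigma Y_n+\lambda Y_n^3=\eta(Y_{n+1}+Y_{n-1}-2Y_n),\qquad Y_0^2=1 .$$
At $\eta=0$ take $Y_n=\delta_{n0}$ and $\sigma=\lambda/2$. The linearization is triangular, and it is invertible because $\lambda\ne0$. The equation at $n=0$ gives the expansion of $\sigma$ in (4).

*The case $A\ne0$.* At $n\ne0$ the linearization is $\Omega^2\partial_\theta^2+1$, which is invertible. At $n=0$ it is Fredholm of index zero. A kernel element $(\xi,\delta\Omega)$ satisfies
$$L\xi+2\Omega\,\delta\Omega\,\partial_\theta^2X=0,\qquad L=\Omega^2\partial_\theta^2+V''(X).$$
Then $\xi+(\delta\Omega/\Omega)\,\theta\,\partial_\theta X$ is an even solution of the homogeneous equation. It is therefore $c$ times $\partial_IX+(\Omega'/\Omega)\,\theta\,\partial_\theta X$ for some constant $c$. Periodicity gives $\delta\Omega=c\Omega'$ and $\xi=c\,\partial_IX$. The condition of fixed action forces $c=0$.

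The analytic implicit function theorem and compactness now give the DB uniformly for $I\in\mathcal I$. Local uniqueness implies the symmetry $n\to-n$. It also implies that $A\to-A$ acts as $\theta\to\theta+\pi$. Differentiating (1) in $C$ at $C=0$ gives (3).

## Appendix B: Positivity of $\chi$ for three potentials

We show that every nonzero term $F_k=I_k/(k^2\Omega^2-1)$ has positive derivative in $I$. Put $s=k\Omega$.

For the two soft potentials $\Omega'<0$, and $F_k$ has the sign of $s-1$. It suffices to show that
$$Q_k=\Omega\,\frac{d\ln|F_k|}{d\Omega}$$
is negative for $s>1$ and positive for $s<1$.

**Morse potential.** Here $\Omega=1-I$ and $e^X=(1+\sqrt{1-\Omega^2}\cos\theta)/\Omega^2$. Expanding the logarithm gives
$$I_k=2\Omega\Big(\frac{1-\Omega}{1+\Omega}\Big)^k,\qquad Q_k=\frac{1+s^2}{1-s^2}-\frac{2s}{1-\Omega^2}.$$
For $s>1$, $Q_k$ is negative. For $s<1$, the inequality $\Omega\le s$ gives $Q_k\ge(1-s)/(1+s)>0$.

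At small action $F_1=-\frac12+\frac18I^2+O(I^3)$ and $F_2=\frac16I^2+O(I^3)$. Hence $\chi=\frac7{12}I+O(I^2)$.

For the other two potentials we use the standard Fourier series of $\mathrm{cn}$ and standard theta series [11]. Let $K$ and $E$ be the complete elliptic integrals with parameter $m$. Put $\tau=\pi K(1-m)/2K(m)$, and let $p=e^{-2\tau}$ be the nome. Only odd $k$ occur.

**Sine-Gordon potential.** From $\dot x=2\sqrt m\,\mathrm{cn}\,t$,
$$\Omega=\frac\pi{2K},\qquad I=\frac8\pi\big[E-(1-m)K\big],\qquad I_k=8\Omega\,\mathrm{sech}^2k\tau .$$
Legendre's relation gives $d\tau/d\Omega=4/I$. Therefore
$$Q_k=\frac{1+s^2}{1-s^2}-\frac{8s}I\tanh k\tau,$$
which is negative for $s>1$.

For $k=1$, the inequality $I>I_1$ bounds the subtracted term by $\sinh\tau\cosh\tau<1/(4p)$. Jacobi's series gives
$$\Omega^{-2}=1+8\Sigma,\qquad \Sigma=\sum_{n\ge1}d_np^n,$$
where $d_n\le4^{n-1}$ is the sum of the divisors of $n$ that are not divisible by $4$. The first term of $Q_1$ equals $1+1/(4\Sigma)$. This is at least $1/(4p)$: the bound is trivial for $p\ge\frac14$, and otherwise follows from $\Sigma\le p/(1-4p)$. Hence $Q_1>0$.

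For $k\ge3$ and $s<1$ we have $\Omega<\frac13$. The frequency $\Omega$ is the arithmetic-geometric mean of $1$ and $\sqrt{1-m}$. Two steps of that iteration give $\Omega^2\ge\frac12(1-m)^{1/4}$. Thus $(1-m)K\le8\pi\Omega^7<0.012$, and $E\ge1$ gives $I>2.5$.

It remains to check that $1-3.2s+s^2+3.2s^3>0$ on $[0,1]$. This is clear for $s\le\frac14$. For $s>\frac14$, the tangent bounds $s^2\ge s-\frac14$ and $s^3\ge\frac34s-\frac14$ give the lower bound $0.2s-0.05>0$. Hence $Q_k>0$.

At small action $I=32p+O(p^2)$ and $F_1=-4(1-p)+O(p^2)$. So $\chi(0)=\frac18$.

**Hard quartic potential.** The orbit is $x=\sqrt{2m}\,\kappa\,\mathrm{cn}\,\kappa t$, with $\kappa^2=1/(1-2m)$ and $m<\frac12$. Thus $p<e^{-\pi}<\frac1{20}$, and $p$ increases with $I$. We have
$$I_k=4k^2\Omega^3\,\mathrm{sech}^2k\tau,\qquad \Omega^{-2}=\vartheta_4^4-\vartheta_2^4=1-24p\,h(p),$$
$$h(p)=\sum_{n\ge1}o_n(-p)^{n-1}=1-p+4p^2-\dots,$$
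where $o_n\le n(n+1)/2$ is the sum of the odd divisors of $n$.

For $p<\frac1{20}$ this bound on $o_n$ gives $h'<0$ and $(ph)'>\frac12$. Hence
$$\frac{d\ln\Omega}{dp}=12\Omega^2(ph)'>6 .$$
It follows that $F_1=2\Omega/[3(1+p)^2h]$ has positive derivative. For $k\ge3$, both $\mathrm{sech}^2k\tau$ and $\Omega^3/(k^2\Omega^2-1)$ increase with $I$, the latter because $s^2>3$.

At small action $I=16p+O(p^2)$ and $F_1=\frac23(1+11p)+O(p^2)$. So $\chi(0)=\frac{11}{24}$. ∎
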